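# Covert Optical Transmission of Qubits and Secret Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise can hide $O(\sqrt n)$ bits in $n$ optical modes. We determine how much quantum information and secret key it can hide. At every transmissivity and temperature, the covert quantum capacity equals an explicit photon budget times the channel's quantum capacity per photon, and it is attained without a pre-shared secret. It is always strictly below the covert classical capacity, contrary to a published formula. With two-way classical assistance we find the exact noise threshold, and the capacity to within five ebits per received photon. For secret keys the square root law fails. When receiver and adversary suffer independent noise, public discussion yields $L\sqrt n\log n$ covert key bits, and we compute $L$ exactly. This needs no prior secret or entanglement and holds at any loss and noise level. Every prepare-and-measure protocol remains limited to $O(\sqrt n)$ bits.

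---

A transmission is covert if an adversary cannot tell that it took place. Bash *et al.* [1] showed that thermal or detector noise lets a sender, Alice, deliver order $\sqrt n$ covert bits to a receiver, Bob, in $n$ optical modes. This holds even if the adversary, Willie, collects all the light that Bob misses. The optimal constant for bits was later found under a relative-entropy criterion [2,3], and Willie's error probability was treated directly in [4]. Pre-shared entanglement raises the scaling to $\sqrt n\log n$ [3].

A covert quantum network must also deliver entanglement and keys, which are the resources these schemes consume. Square root laws for qubits were obtained in [5,6], with a gap between the upper and lower bounds. Ref. [7] then reported that, given a classical secret, covert entanglement can be generated at the full covert classical capacity. The covert key-generation protocols of [8] yield $O(\sqrt n)$ bits.

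Here we show that for these tasks covertness is equivalent to a hard limit on the total photon number. The equivalence needs no hypothesis on Alice's photon statistics, such as the variance bound assumed in [1]. We use it to identify the covert quantum capacity, to correct the formula of [7], and to show that a sender with a quantum memory can break the square root law for keys.

## Information-Theoretically Covert Quantum Communication

*Protocols*—Alice prepares any joint state of $n$ modes and a local memory $R$, and sends the modes in one burst. Any classical discussion follows the burst. Logarithms are base 2.

*Reliability*—We consider three tasks. In each, the error must vanish as $n\to\infty$.

1. **Qubits.** Alice and Bob must end up with the rank-$K$ maximally entangled state $\Psi_K$. The error is the infidelity.
2. **Assisted qubits.** The goal is the same, but they also have a two-way classical link that Willie does not observe.
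3. **Keys.** They start with nothing in common and may discuss over an authenticated public channel. Their final state must be close in trace distance to a common uniform value in $\{1,\dots,K\}$, independent of Willie's light and of the discussion.

*Detectability*—A silent Alice inputs vacuum. Willie knows the protocol, may make any measurement, and has equal priors. For a fixed $\epsilon\in(0,1/2)$ we require his error probability to satisfy $\mathbb P_e^{(w)}\ge 1/2-\epsilon$. In the third task he also sees the public channel, which carries uniformly random cover bits when Alice is silent; compare [8].

The capacities $L_1$ and $L_2$ of the first two tasks are the suprema of the achievable limits of $(\log K)/\sqrt n$. The capacity $L_{\rm key}$ is defined with $\sqrt n\log n$ in the denominator.

## Analysis of Covert Quantum Communication

*Channel model*—A beamsplitter passes a fraction $\eta\in(0,1)$ of Alice's light to Bob and the rest to Willie. When she is silent, they see thermal light with $v>0$ and $w>0$ photons per mode, respectively. The noise can arise in two ways.

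- With **environment noise**, a thermal state of mean $\nu$ enters the second port, so $v=(1-\eta)\nu$ and $w=\eta\nu$.
- With **receiver noise**, vacuum enters that port and the two outputs suffer independent Gaussian displacements of arbitrary strengths $v$ and $w$. This is a Gaussian counterpart of the dark-count model of [1].

*Covertness is a photon budget*—Let $\Phi$ be the standard normal distribution function, and put
$$\beta=\frac{2\,\Phi^{-1}(\tfrac12+\epsilon)\sqrt{w(1+w)}}{1-\eta}.$$
A random interferometer spreads any signal over all $n$ modes, as spread-spectrum signaling does classically. Willie can then learn nothing beyond his total photon count, and Alice can send $\beta\sqrt n$ photons. Conversely, any reliable covert protocol stays reliable when its input is truncated just above that number.

*Qubits need no secret*—The covert quantum capacity is $\beta c_1$, where $c_1$ is the quantum capacity per photon [9]. Whenever $c_1>0$, Bob's view is strictly better than Willie's. Alice can therefore draw her interferometer from a public list that is short enough for Bob to search and long enough to mislead Willie. This adapts the resolvability idea of [14]. Zhuang's low-noise estimate [10, Corollary 2] then gives, for fixed $\eta>1/2$ and $\nu\to0$,
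$$L_1=\beta\,\big[(2\eta-1)\log(1/\nu)+O_\eta(1)\big].$$

*Assistance overcomes high loss*—With two-way assistance, each photon that Bob receives is worth $\log(\eta/v)$ ebits, up to a universal additive constant. The upper bound derives from [12], and the non-covert positivity threshold is due to [13]. We supply a matching single-photon protocol based on entanglement breeding [15].

*Keys break the square root law*—Alice sends halves of very weak two-mode squeezed states and stores the idlers. Bob heterodynes and publishes a hash of his record. His measurement displaces idlers that are almost in vacuum. An idler of brightness $N$ thus holds order $N\log(1/N)$ bits about his outcome, while Willie's noisy light holds only $O(N)$.

This displacement effect underlies the entanglement-assisted receiver of [16], and the key distillation follows [17]. In our protocol the entanglement is never shared with Bob, so the channel may be entanglement breaking.

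## Discussion

Under one photon budget, the different tasks have different yields:

| Task | Yield per transmitted photon |
|---|---|
| Bits [3] | $\eta\log(1+1/v)$ |
| Qubits | $c_1$, which is zero for $\eta\le1/2$ |
| Assisted qubits | $\eta[\log(\eta/v)-O(1)]$, and zero exactly when $v\ge\eta$ |
| Key bits, receiver noise | $\big(\frac{\eta}{2(1+v)}+o(1)\big)\log n$ |

The last entry equals the yield for bits with unlimited pre-shared entanglement [3].

Three questions remain open. First, we have no closed form for $c_1$. Theorem 1 shows that finding the covert quantum capacity is equivalent to finding the initial slope of the energy-constrained quantum capacity, which lies outside the exactly solved regions of [10,11]. Second, our assisted converses do not cover protocols that adapt the burst to feedback while it is being sent. Third, the key protocol needs independent noise at Bob and Willie, and trusts that Willie cannot access its source. We do not know the scaling of covert keys under environment noise.

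## Methods

### Covert Quantum Communication Theorems

Let $\mathcal N$ be the channel from Alice to Bob, and let $\hat N$ be the total photon number. For an input $\omega$ on finitely many modes, the coherent information is $I_c(\omega)=S(B)-S(E)$, where $E$ is the entire environment. Define
$$c_1=\sup_\omega\frac{I_c(\omega)}{\langle\hat N\rangle_\omega},\qquad 
c_2=\sup_\psi\frac{E_D\big((\mathrm{id}_R\otimes\mathcal N^{\otimes m})(\psi)\big)}{\langle\hat N\rangle_\psi}.$$
Here $\omega$ ranges over non-vacuum states of bounded photon number. The state $\psi$ ranges over states of $R$ and any number $m$ of modes with finite positive energy. The quantity $E_D$ is the two-way distillable entanglement. If $Q(N)$ is the quantum capacity at $N$ photons per mode, then $c_1=\sup_N Q(N)/N$ [9].

**Theorem 1** *(Covert quantum capacity).* Under environment noise, $L_1=\beta c_1$. This rate is achievable with no shared secret and no classical communication. It cannot be exceeded even with an unlimited secret and unobserved forward classical communication.

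**Theorem 2** *(Two-way assistance).* Under either noise model, $L_2=\beta c_2$. This is positive if and only if $v<\eta$, and then
$$\eta\Big(\log\frac\eta v-5\Big)\le c_2\le\eta\log\frac\eta v .$$

**Theorem 3** *(Keys beyond the square root law).* Under receiver noise, for all $\eta\in(0,1)$ and $v,w>0$,
$$L_{\rm key}=\frac{\eta\,\beta}{2(1+v)}.$$
Heterodyne detection and one public message from Bob suffice. If Alice retains only a classical record of the light she sends, then $\log K=O(\sqrt n)$.

*Remark.* Ref. [7] uses a relative-entropy criterion, which imposes a budget on the mean photon number [2]. It claims $\eta\log(1+1/v)$ ebits per photon of that budget. The coherent-information bound (S3) below allows only $c_1$. Hashing and Theorem 2 give $c_1\le c_2<\eta\log(1+1/v)$, so the claimed formula is too large for every channel. The discrepancy is plainest for $v\ge\eta$, where the channel is entanglement breaking and the formula is still positive.

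---

## Supplementary Information

### I. The photon budget

Let $\theta_x$ denote a product of thermal states of mean $x$, and let $g(x)=(1+x)\log(1+x)-x\log x$. Let $\mathcal G_{\tau,x}$ be the channel that maps $|\alpha\rangle$ to $\theta_x$ displaced by $\sqrt\tau\alpha$. In both noise models, Bob's channel is $\mathcal N=\mathcal G_{\eta,v}$ and Willie's is $\mathcal W=\mathcal G_{1-\eta,w}$.

We use two standard facts. First, $\mathcal G_{\tau,x}^{\otimes n}$ commutes with passive interferometers. Second, $\mathcal G_{\tau,x}$ is pure loss of transmissivity $\tau/(1+x)$ followed by a quantum-limited amplifier of gain $1+x$. We write
$$p=\eta/(1+v).$$

By the second fact, Willie's total count has generating function
$$f(z)^n\,\Big\langle\big(1-p'+p'zf(z)\big)^{\hat N}\Big\rangle,\qquad f(z)=\frac1{1+w(1-z)},\quad p'=\frac{1-\eta}{1+w}.$$
Thus, for every input, the count is distributed as
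$$X+S_1+\dots+S_k .\tag{S1}$$
All the variables are independent. The variable $k$ has the distribution of $\hat N$. The $S_i$ are identically distributed nonnegative integers of mean $1-\eta$. The noise count $X$ is negative binomial, with mean $nw$ and variance $nw(1+w)$.

Put $\mu(b)=(1-\eta)b/\sqrt{w(1+w)}$, so that $\Phi(-\mu(\beta)/2)=1/2-\epsilon$.

**Lemma 1** *(Hiding).* Suppose that the input state commutes with every interferometer, and that $\hat N/\sqrt n\to b<\beta$ in probability. Then $\liminf\mathbb P_e^{(w)}>1/2-\epsilon$ for every measurement of Willie's light.

**Proof.** Both of Willie's states commute with all interferometers. The spaces of fixed photon number are inequivalent irreducible representations of $U(n)$. Both states are therefore mixtures of the maximally mixed states on these spaces, and their trace distance is the total variation distance between the counts.

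The law of $X$ is log-concave, so its distance from the law of $X+s$ is $\max_t\Pr(t-s<X\le t)$. By the central limit theorem, this tends to $2\Phi(\mu(b)/2)-1$ when $s/\sqrt n\to(1-\eta)b$. Averaging over the signal term of (S1) gives $\liminf\mathbb P_e^{(w)}\ge\Phi(-\mu(b)/2)$. ∎

Truncating a superposition of photon numbers could damage a quantum code. The next lemma avoids this by cutting at a point where the environment has, in effect, already made the measurement.

**Lemma 2** *(Truncation).* Fix $b>\beta$ and a sequence of covert protocols. Let $\sigma$ be the state of everything Alice and Bob hold just after the burst. There are a constant $c>0$ and cutoffs $k_n\le b\sqrt n$ with the following property. If the input is conditioned on $\hat N\le k_n$, their state is within trace distance $o(1)$ of a state $\sigma'\le\sigma/c$.

**Proof.** Choose $b_1\in(\beta,b)$. Let Willie raise an alarm when his count exceeds $nw+(1-\eta)b_1\sqrt n/2$. By (S1),
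$$\tfrac12-\epsilon\le\Phi(-\mu(b_1)/2)+\tfrac12\Pr(\hat N\le b_1\sqrt n)+o(1).$$
Hence $\Pr(\hat N\le b_1\sqrt n)\ge2c$ for some $c>0$ and all large $n$.

Put $\Delta=\lceil n^{1/3}\rceil$. There are order $n^{1/6}$ disjoint windows $(k,k+\Delta]$ between $b_1\sqrt n$ and $b\sqrt n$. Choose $k_n$ so that its window has probability $O(n^{-1/6})$. Let $P$, $P_0$ and $P_+$ project onto photon numbers below, inside and above that window.

Let $\psi$ purify the initial state, including any shared secret. Let $V$ be the isometry of $\mathcal N^{\otimes n}$ given by loss followed by amplification. For $k$ input photons, the loss stage sends a $\mathrm{Binomial}(k,1-p)$ number to the environment. Let $\Pi$ project onto this number being at most $(1-p)(k_n+\Delta/2)$.

Chebyshev's inequality and monotonicity in $k$ show that $\|(1-\Pi)VP\|^2$ and $\|\Pi VP_+\|^2$ are both $O(\sqrt n/\Delta^2)=o(1)$. Therefore
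$$\|\Pi V\psi-VP\psi\|\le\|(1-\Pi)VP\|+\|P_0\psi\|+\|\Pi VP_+\|=o(1).$$
Since $\|P\psi\|^2\ge2c$, we have $\|\Pi V\psi\|^2\ge c$ for large $n$. Let $\sigma'$ be Alice and Bob's normalized marginal of $\Pi V\psi$. The projector $\Pi$ acts only on the environment, so $\sigma'\le\sigma/c$. ∎

In particular, a failure probability $\delta_n\to0$ becomes at most
$$\delta_n/c+o(1)\to0\tag{S2}$$
after truncation.

### II. Qubits

We prove Theorem 1: $L_1=\beta c_1$, with no secret needed.

*Converse:* Fix $b>\beta$. By (S2), we may assume that Alice never sends more than $b\sqrt n$ photons. She receives no messages, so all her operations can precede the burst. Her forward message can then be merged with the shared secret $s$.

Suppose that, given $s$, the final infidelity is $\delta_s$. Twirling to an isotropic state and data processing give
$$(1-2\delta_s)\log K-1\le I(R\rangle B^n)_s .\tag{S3}$$
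Coherent information is convex in the bipartite state. Decomposing the input into pure states thus bounds the right side by $c_1b\sqrt n$. Average over $s$ and let $b\downarrow\beta$.

*Construction:* We may assume $c_1>0$. This forces $\eta>1/2$, since otherwise $\mathcal N$ begins with an antidegradable loss channel. In particular, $w>v$.

Choose an $m$-mode state $\omega$ of bounded photon number and mean $k_0$, with $I_c(\omega)/k_0$ positive and close to $c_1$. We may assume that $\omega$ commutes with $\hat N$. To see this, average $\omega^{\otimes j}$ over a common phase. Bob's entropy does not decrease. The environment's entropy grows by its Holevo information about the phase. That is at most the same quantity at the input, which is $O(\log j)$.

The outputs $\omega_B$ and $\omega_W$ now commute with thermal states. Put $D_B=D(\omega_B\|\theta_v)$ and $D_W=D(\omega_W\|\theta_w)$. Both are finite, and we claim that
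$$D_W<D_B.$$
Indeed, with $\tau=(1-\eta)/\eta<1$,
$$\mathcal W=\mathcal G_{1,w-v}\circ\mathcal G_{\tau,(1-\tau)v}\circ\mathcal N .$$
The middle map mixes $\omega_B$ with $\theta_v$ on a beamsplitter, which preserves $\theta_v\otimes\theta_v$. By superadditivity, $D_B$ is at least the sum of the relative entropies of the two outputs with respect to $\theta_v$. The retained output contributes at least $D_W$. The other has excess photons, so it contributes a positive amount. This proves the claim.

Fix $b<\beta$ and a small $\gamma>0$ with $4\gamma<D_B-D_W$. Set
$$M=\lfloor b\sqrt n/k_0\rfloor,\qquad J=\lceil2^{M(D_B+D_W)/2}\rceil,\qquad K=\lfloor2^{M(I_c(\omega)-3\gamma)}\rfloor .$$
Pad $\omega^{\otimes M}$ with vacuum to $n$ modes, and call the resulting outputs $\Omega_B$ and $\Omega_W$.

Let $T$ project onto the joint eigenspaces on which
$$\Omega_B\ge2^{M(D_B-\gamma)}\theta_v\quad\text{and}\quad|\hat N-nv|\le n^{3/5}.$$
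The law of large numbers and Chebyshev's inequality give $\operatorname{Tr}T\Omega_B\to1$. By definition, $\operatorname{Tr}T\theta_v\le2^{-M(D_B-\gamma)}$.

To choose the code, purify $\omega^{\otimes M}$ by a $d$-dimensional system $R$, and let $\phi_{RBE}$ be the output vector. Let $X_u=\sqrt{d/K}\,P_Ku$, where $u$ is a Haar-random unitary on $R$ and $P_K$ is a fixed projector of rank $K$. Then $\mathbb EX_u^\dagger X_u=1$. Write $\pi_K$ for the maximally mixed state. The decoupling theorem [18] states that every subnormalized vector $\chi_{RBE}$ satisfies
$$\mathbb E\,\big\|(X_u\chi)_{RE}-\pi_K\otimes\chi_E\big\|_1\le\big(K\operatorname{rank}(\chi_E)\operatorname{Tr}\chi_B^2\big)^{1/2}.$$

Take $\chi$ to be $\phi$ projected onto the $\gamma$-typical subspaces of $B$ and $E$. The right side is at most $2^{-M\gamma/2}$, and $\mathbb E\|X_u(\phi-\chi)\|^2\to0$. Also, $\mathbb E(X_u\phi)_B=\omega_B^{\otimes M}$. So for some $u$, the marginal $(X_u\phi)_{RE}$ approaches $\pi_K\otimes\omega_E^{\otimes M}$, and Bob's padded output passes $T$ with probability tending to one.

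Uhlmann's theorem now gives an isometric encoder for half of $\Psi_K$, and a decoder, with three properties:

- (a) the decoding fidelity tends to one;
- (b) Bob's output passes $T$ with probability tending to one;
- (c) Willie's output, which is part of $E$, is within $o(1)$ of $\Omega_W$.

Finally, draw independent Haar-random interferometers $U_1,\dots,U_J$ and publish them. Alice encodes, privately picks a uniform index $j$, and applies $U_j$.

*Analysis (Willie):* Let $\Omega'$ be the restriction of $\Omega_W$ to the eigenspaces where $\Omega_W\le2^{M(D_W+\gamma)}\theta_w$. Then $\|\Omega_W-\Omega'\|_1\to0$. A bar will denote the Haar average over interferometers.

Hölder's inequality gives $\|Z\|_1\le\|\theta_w^{-1/4}Z\theta_w^{-1/4}\|_2$. The $U_j$ are independent and commute with $\theta_w$. Hence
$$\mathbb E\Big\|\frac1J\sum_jU_j\Omega'U_j^\dagger-\overline{\Omega'}\Big\|_1\le\Big(\frac{\operatorname{Tr}\Omega'^2\theta_w^{-1}}J\Big)^{1/2}\le\Big(\frac{2^{M(D_W+\gamma)}}J\Big)^{1/2}\to0.$$
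With (c), the expected distance between Willie's state and $\overline{\Omega_W}$ tends to zero. Lemma 1 applies to $\overline{\Omega_W}$ with a strict margin.

*Analysis (Bob):* Bob measures the projectors $T_i=U_iTU_i^\dagger$ in order. At the first success he undoes $U_i$ and decodes.

For $i\ne j$, the expected probability that $T_i$ accepts the received state is $\operatorname{Tr}T\bar\rho$, where $\rho$ is Bob's output for the unrotated code. Both $\bar\rho$ and $\theta_v$ are multiples of the identity on each photon-number space. By Stirling's formula, $\theta_v$ gives probability at least $2^{-O(n^{1/5})}$ to each count within $n^{3/5}$ of $nv$. Thus
$$J\operatorname{Tr}T\bar\rho\le J\,2^{O(n^{1/5})}\operatorname{Tr}T\theta_v\to0,$$
because $M$ has order $\sqrt n$.

For any projectors and any vector $\xi$, induction with Pythagoras' theorem gives
$$\|\xi-\Pi_j\cdots\Pi_1\xi\|^2\le\sum_i\|(1-\Pi_i)\xi\|^2 .$$
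Apply this to $1-T_1,\dots,1-T_{j-1},T_j$ and a purification of the received state. By (b), Bob finds $j$ with probability tending to one, and the disturbance vanishes. By (a), he then decodes.

Markov's inequality supplies one list that satisfies both analyses. Let $\gamma\downarrow0$, $b\uparrow\beta$ and $I_c(\omega)/k_0\to c_1$. ∎

### III. Assisted qubits

We prove Theorem 2: $L_2=\beta c_2$, with the stated threshold and bounds. We first need a distillation estimate.

**Lemma 3.** Let $D=2^s$, and let $h$ be the binary entropy. Using borrowed ebits, the state $F\Psi_D+(1-F)\,\pi_D\otimes\pi_D$ has net asymptotic yield at least $Fs-h(F)-\frac43(1-F)$.

**Proof.** View the state as $s$ qubit pairs. With probability $F$, all their Bell labels are trivial. Otherwise the labels are independent and uniform. Breeding [15] reveals the labels of many independent Bell-diagonal pairs and leaves the pairs intact. Its cost in ebits is the entropy of the labels.

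Apply breeding to the first pair of every copy, then to the second, and so on. Abandon a copy at its first nontrivial label. Every examined pair becomes an ebit. In the noisy branch, the mean number of pairs examined is some $e\le4/3$. The return is $Fs+(1-F)e$. The cost is the entropy of the record, which is at most $h(F)+2(1-F)e$. ∎

*Reduction to $c_2$:* Take a source $\psi$ with mean photon number $k_0$, and fix $b<\beta$. Alice pads $\lfloor b\sqrt n/k_0\rfloor$ copies with vacuum and applies a Haar-random interferometer. By continuity, a finitely supported approximation to the Haar measure suffices. Lemma 1 gives covertness. She reveals her choice over the classical link, Bob undoes it, and they distill. Thus $L_2\ge\beta c_2$.

Conversely, fix $b>\beta$ and apply Lemma 2. Given the secret $s$, the protocol followed by hashing [17] distills at least $(1-2\delta_s)\log K-1$ ebits per copy from a source of at most $b\sqrt n$ photons. This yield is at most $c_2b\sqrt n$. Averaging over $s$ gives $L_2\le\beta c_2$.

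*Upper bound:* For $v\ge\eta$ the channel is entanglement breaking, so $c_2=0$. Suppose $v<\eta$. For a mean input $N$, put $y=\eta N+v$, and let $t$ be the smaller root of
$$t(1+N+y-t)=\eta N(N+1).\tag{S4}$$
Then $t=pN+O(N^2)$.

Write $\varphi(x)=x\log x$. By [12], the two-way capacity at $N$ photons per mode is at most the concave function
$$\varphi(t)+\varphi(1+N+y-t)-\varphi(N)-\varphi(y)-g(N-t)-g(y-t).$$
This function vanishes at $N=0$, so its slope there bounds $c_2$. With $r=v/(1+v)<p$, the slope is
$$p\log\frac pr+(1-p)\log\frac{1-p}{1-r}\le\eta\log\frac\eta v .$$

*Positivity:* Alice sends one photon in $D$ modes, maximally entangled with a $D$-level memory. Put $G=1+v$. The photon survives the loss stage with probability $p$. In that case, the amplifier adds no photon and preserves the state with probability $G^{-D-1}$. If the photon is lost, the amplifier emits exactly one photon with probability $DvG^{-D-1}$.

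The unnormalized state in Bob's one-photon space is therefore
$$G^{-D-1}\big[p\,\Psi_D+(1-p)Dv\;\pi_D\otimes\pi_D\big].\tag{S5}$$
For $D=2$, it is entangled exactly when $p>(1-p)v$, that is, when $v<\eta$. Entangled isotropic states are distillable [19], so $c_2>0$.

*Lower bound:* We may assume $\eta/v>32$. Choose $D=2^m$ with $\eta/4<Dv\le\eta/2$. Bob measures only the total photon number of the block.

- If it is zero, they discard the block.
- If it is one, they stop and keep the block.
- If it is larger, Alice measures and announces the leading bit of her memory. Bob discards the half of the block that she has excluded, and they repeat. If only one mode remains, they discard it.

Put $D_i=D2^{-i}$ for $0\le i\le m$. Alice's measurements commute with Bob's, so we may imagine that hers come first. The discarded modes are then independent and thermal, and Bob's outcomes are functions of the counts in the final block and the discarded pieces.

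They stop after $i\ge1$ halvings exactly when the retained block holds one photon and the last discarded half is nonempty. By (S5), the unnormalized state kept at level $i$ is $a_i\Psi_{D_i}+b_i\,\pi_{D_i}\otimes\pi_{D_i}$, where
$$a_i=\frac{p\lambda_i}G,\qquad b_i=\frac{(1-p)D_iv\lambda_i}G,$$
$$\lambda_0=G^{-D},\qquad\lambda_i=G^{-D_i}(1-G^{-D_i})\quad(i\ge1).$$

The $\lambda_i$ telescope to $1/G$, and $\lambda_i\le D_iv$ for $i\ge1$. Hence
$$\sum_ia_i=\frac\eta{G^3},\qquad\sum_iia_i\le2pDv,\qquad\sum_ib_i\le(1-p)Dv .$$
Lemma 3, with $h\le1$, gives a yield per photon of at least
$$\sum_i\Big[a_i(m-i-1)-\tfrac73b_i\Big]\ge\eta(m-1)-3\eta vm-\tfrac73Dv .$$
Now use $m>\log(\eta/v)-2$, $vm\le1/4$ and $Dv\le\eta/2$. The yield exceeds $\eta(\log(\eta/v)-5)$.

It remains to remove the borrowed ebits. They can be recycled over arbitrarily many batches, so an arbitrarily small initial rate suffices. That initial stock can be distilled from level-zero states, whose fidelity exceeds $1/2$ [19]. ∎

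### IV. Keys

We prove Theorem 3: $L_{\rm key}=p\beta/2$, while a classical memory gives only $O(\sqrt n)$ bits.

We use two coding facts [20]. Let $Y$ take values in a fixed finite alphabet, let $Z$ be quantum side information, and take $n$ independent copies. Suppose $\Delta_n/\sqrt n\to\infty$. Then, with average error tending to zero:

- a two-universal hash of $Y^n$ of length at least $nH(Y|Z)+\Delta_n$ lets the holder of $Z^n$ recover $Y^n$;
- one of length at most $nH(Y|Z)-\Delta_n$ is uniform and independent of $Z^n$.

Both statements are uniform in the joint state, because the constant in the $O(\sqrt n)$ term of the equipartition theorem depends only on the alphabet and the smoothing parameter. They therefore apply to states that vary with $n$. By truncation, they also apply to infinite-dimensional $Z$.

*Construction:* Fix $b<\beta$ and put $N=b/\sqrt n$. Alice prepares $n$ two-mode squeezed vacua with $N$ photons per arm. From each she sends one arm and keeps the idler $R$.

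Bob's heterodyne outcome $z$ is a circular Gaussian of variance $\varsigma=1+v+\eta N$. He applies a fixed finite quantizer to $z/\sqrt\varsigma$ and obtains $Y$. By refining the quantizer, the constant
$$\kappa=\mathbb E\,\big|\mathbb E[z/\sqrt\varsigma\mid Y]\big|^2$$
can be made as close to one as we wish.

Bob applies a random binary linear map to $Y^n$ and splits the result into a public string $F$ and a key. With $\Delta_n=\sqrt{n\log n}$, the lengths are, up to rounding,
$$|F|=nH(Y|R)+\Delta_n,\qquad |F|+\log K=nH(Y|W)-\Delta_n .$$

*Analysis (Alice):* Let $\hat r$ and $\hat b$ annihilate the idler and Bob's mode. Their only nonzero second-order correlation is $\langle\hat r\hat b\rangle=\sqrt{\eta N(N+1)}$, together with its conjugate. Gaussian conditioning gives $\langle\hat r\rangle_z=\sqrt{\eta N(N+1)}\,\bar z/\varsigma$. Therefore
$$\mathbb E|\langle\hat r\rangle_Y|^2=\kappa\eta N(N+1)/\varsigma=(\kappa p+o(1))N.$$

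A single-mode state has entropy at most $g(\langle\hat r^\dagger\hat r\rangle-|\langle\hat r\rangle|^2)$. The function $g$ is concave, and $g'\ge\log(1/N)$ on $(0,N]$. It follows that
$$I(Y;R)\ge g(N)-g\big(N-\mathbb E|\langle\hat r\rangle_Y|^2\big)\ge(\kappa p+o(1))\,N\log(1/N).$$

*Analysis (Willie):* Without its idler, the transmitted mode is a Gaussian mixture of coherent states $|\alpha\rangle$. Under receiver noise, Bob's and Willie's states are independent given $\alpha$. Hence
$$I(Y;W)\le I(\alpha;W)=g\big(w+(1-\eta)N\big)-g(w)=O(N).$$
The key length is thus
$$\log K=n\,[I(Y;R)-I(Y;W)]-2\Delta_n\ge\Big(\frac{\kappa pb}2+o(1)\Big)\sqrt n\log n .$$

By the coding facts, some fixed linear map has both required properties. Alice recovers $Y^n$ from $F$ and her idlers. The string $F$ and the key are jointly uniform and independent of Willie's light, up to vanishing error.

In particular, $F$ is indistinguishable from the cover bits, even together with the light. The input $\theta_N$ satisfies Lemma 1, so the protocol is covert. Let $\kappa\uparrow1$ and $b\uparrow\beta$.

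*Converse:* Take any covert protocol with keys $Z_A,Z_B$, transcript $F$ and error $\delta_n\to0$. We may assume $K\to\infty$. Fix $b>\beta$ and apply Lemma 2. Let $P'$ be the law of $(Z_A,Z_B,F)$ after truncation. By (S2), $P'(Z_A\ne Z_B)\to0$.

Fix $\gamma\in(0,1)$, and consider the pairs $(z,f)$ with $P'(z|f)\ge K^{\gamma-1}$. Each transcript belongs to at most $K^{1-\gamma}$ of them. By secrecy, these pairs have probability at most $K^{-\gamma}+\delta_n$ in the original protocol. By Lemma 2, they have probability $o(1)$ under $P'$. Hence $H_{P'}(Z_A|F)\ge(1-\gamma-o(1))\log K$.

A local operation with an announced outcome cannot increase the average mutual information. Together with Fano's inequality, this gives
$$(1-\gamma-o(1))\log K\le I_{P'}(Z_A;Z_B|F)\le I(R;B^n),\tag{S6}$$
where the last term refers to the truncated input.

The mutual information of a channel is subadditive over modes and concave in the input. At fixed mean energy it is maximized by a thermal input [21]. Take $N=b/\sqrt n$, and define $y$ and $t$ as in (S4), now for arbitrary $v>0$. Then
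$$I(R;B^n)\le n\,[g(N)+g(y)-g(N-t)-g(y-t)]=n\,[pN\log(1/N)+O(N)].$$
Letting $\gamma\downarrow0$ and $b\downarrow\beta$ gives $L_{\rm key}\le p\beta/2$.

Finally, suppose that $R$ is classical. Truncation preserves this property. By the minimum output entropy theorem [22], every $n$-mode input to $\mathcal N^{\otimes n}$ has output entropy at least $ng(v)$. Thus
$$I(R;B^n)\le n\,[g(\eta N+v)-g(v)]\le\eta b\sqrt n\,\log(1+1/v),$$
and (S6) gives $\log K=O(\sqrt n)$. ∎
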